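\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[textwidth=440pt,textheight=650pt]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimB}{\dim_{\mathrm{B}}}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\newcommand{\dimqA}{\dim_{\mathrm{qA}}}
\newcommand{\dimAf}{\dim_{\mathrm{A}}^{\varphi}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Short proofs of Assouad spectrum thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For many random fractals the generalised Assouad spectrum passes from the quasi-Assouad dimension
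to the Assouad dimension at the threshold $\log|\log x|/|\log x|$. Troscheit established this for
Galton-Watson trees and for one-variable random self-similar sets and Bedford-McMullen carpets. We
give short proofs of all three results, based on Hoeffding's inequality and the first
Borel-Cantelli lemma. For Galton-Watson trees the argument determines the covering numbers at all
pairs of scales up to a constant factor, so it also proves the exact formula of Banaji, Rutar and
Troscheit.
\end{abstract}
\maketitle

\section{Introduction}
How many balls of radius $r$ does it take to cover the most crowded ball of radius $R$ in a set? The
Assouad dimension is the growth exponent of this number over all pairs $r<R$. In a random set it is
decided by rare configurations, which can only be seen when the two scales are close. The
generalised Assouad spectrum measures how close they have to be, by imposing a relation
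$r=R^{1+\varphi(R)}$. It was proposed by Fraser and Yu \cite{FY} and developed by Garc\'ia, Hare and
Mendivil \cite{GHM}. For random complementary sets the latter authors \cite{GHM2} located the
transition at
\[
  \psi(x)=\frac{\log|\log x|}{|\log x|}.
\]

Troscheit \cite{T} found the same threshold for Galton-Watson trees, one-variable random
self-similar sets and one-variable random Bedford-McMullen carpets. For trees, his upper bound rests
on Athreya's theorem on uniform exponential moments of the normalised process \cite{Ath}. For the
one-variable models he uses Cram\'er's theorem, together with Sprind\v{z}uk's Borel-Cantelli lemma
and the correlation estimates which that lemma requires. His two bounds for trees leave a gap, which
was later closed.

\begin{theorem}[Banaji, Rutar and Troscheit {\cite[\S1.4.1]{BRT}}]\label{thm:BRT}
Consider a Galton-Watson tree with mean offspring $m>1$ and maximal offspring $N<\infty$. Give its
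boundary $F$ the metric $e^{-|x\wedge y|}$. Almost surely on survival, if $\varphi$ is a dimension
function and $\psi(x)/\varphi(x)\to\alpha$ as $x\to0$, then
\[
  \dimAf F=\min\Big\{\log N,\ \log m+\alpha\Big(1-\frac{\log m}{\log N}\Big)\Big\}.
\]
\end{theorem}

Their proof combines a two-sided large deviation theorem for Galton-Watson processes with a
Borel-Cantelli lemma for trees. On the one-variable side, Hare and Mendivil \cite{HM,HM2} treat
strongly separated random Moran constructions when $\varphi/\psi$ tends to $0$ or to $\infty$, using
Chernoff bounds and both Borel-Cantelli lemmas. Their setting does not include carpets, nor the
divergence condition of \cite{T}, which only makes $\varphi/\psi$ small along a sequence of scales.

Here we reprove the four threshold theorems of \cite{T} (Theorems 2.1, 2.3, 2.6 and 2.7 there),
together with Theorem~\ref{thm:BRT}. Three details in the wording of those four theorems need
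adjusting for the statements to be true; they are listed in Remark~\ref{rem:wording}. Two
observations shorten the proofs.

The first is that no tail estimate for the size $Z_n$ of the $n$th generation is needed. A single
generation is a sum of bounded independent variables, so $\sqrt{Z_n}-\sqrt{mZ_{n-1}}$ has a Gaussian
tail bound that does not depend on $Z_{n-1}$. After normalisation these one-step errors add up as a
geometric series, and this gives the sharp upper bound.

The second is that extreme configurations of the right size occur near \emph{every} small scale, with
a summable probability of failure. We therefore need no independence or correlation estimate between
different scales. The series test of \cite{T} reduces to a comparison with $\psi$, and one null set
serves for all dimension functions.

Several ingredients are borrowed. The extremal configuration in the tree, full branching followed
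by typical growth, is the one in \cite{T}, and so is the use of runs of extremal letters. Applying
Hoeffding's inequality one generation at a time is a familiar device for fractal percolation, see
for example \cite{SS}, and the square root is the classical variance-stabilising transformation. The
union bound in Lemma~\ref{lem:average} goes back to Erd\H{o}s and R\'enyi \cite{ER}, and versions of
it appear in \cite{FT,HM,T}. The count of approximate squares is that of Fraser and Troscheit
\cite{FT}; we include its proof.

\section{Definitions and Results}
All spaces $F$ below are non-empty, bounded and doubling. Balls are closed, and logarithms are
natural unless a base is shown. The constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ may
depend on the model and on the realisation, but not on scales or positions.

Write $N_r(E)$ for the least number of $r$-balls that cover $E$. We use the coordinates $R=e^{-t}$
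and $r=e^{-t-u}$, and set
\[
  H(t,u)=\log\,\sup_{x\in F}N_{e^{-t-u}}\big(F\cap B(x,e^{-t})\big).
\]
For $\varphi\colon(0,1)\to(0,\infty)$ the relation $r=R^{1+\varphi(R)}$ reads $u=u_\varphi(t)$, where
$u_\varphi(t)=t\varphi(e^{-t})$. We call $\varphi$ a \emph{dimension function} if $u_\varphi$ is
non-decreasing and unbounded. The \emph{generalised Assouad spectrum} $\dimAf F$ is the infimum of
all $s\ge0$ such that $H(t,u_\varphi(t))\le s\,u_\varphi(t)+O(1)$. Equivalently,
\begin{equation}\label{eq:dim}
  \dimAf F=\limsup_{t\to\infty}\frac{H(t,u_\varphi(t))}{u_\varphi(t)}.
\end{equation}
The Assouad dimension asks for $H(t,u)\le su+O(1)$ for all $t,u>0$, so $\dimAf F\le\dimA F$. We
compare $\varphi$ with the threshold by means of
\[
  \alpha(\varphi)=\limsup_{x\to0}\frac{\psi(x)}{\varphi(x)}
  =\limsup_{t\to\infty}\frac{\log t}{u_\varphi(t)}\in[0,\infty].
\]
The one-variable theorems of \cite{T} are phrased in terms of a series, which translates as follows.

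\begin{lemma}\label{lem:series}
Let $\varphi$ be a dimension function, let $\phi$ be a positive function with $u_\phi$ monotone, and
put $S=\sum_{k\ge1}e^{-k\phi(e^{-k})}$.
\begin{enumerate}[(i)]
\item If $S<\infty$ and $\varphi/\phi\to\infty$ at $0$, then $\alpha(\varphi)=0$.
\item If $S=\infty$ and $\varphi\le C\phi$ near $0$, then $\alpha(\varphi)\ge1/C$. In particular, if
$S=\infty$ and $\varphi/\phi\to0$, then $\alpha(\varphi)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $S<\infty$, then $u_\phi$ must be non-decreasing, so $ke^{-u_\phi(k)}\le S$. Hence
$u_\phi(t)\ge\log t-O(1)$, which gives (i). If $S=\infty$, then for every $\eps>0$ we have
$u_\phi(k)\le(1+\eps)\log k$ infinitely often, which gives (ii).
\end{proof}

\subsection{Galton-Watson trees}
Let $X$ be an offspring variable with values in $\{0,\dots,N\}$, where
$\theta_N=\Prob(X=N)>0$ and $m=\E X>1$. Fix $b>1$, and let $F$ be the set of infinite rays of the
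Galton-Watson tree with the metric $b^{-|x\wedge y|}$. Here $|x\wedge y|$ is the level of the last
common vertex. Almost surely on survival, $\dimB F=\log_bm$ and $\dimA F=\log_bN$, see
\cite[\S2.1]{T}.

Call a vertex \emph{surviving} if it lies on an infinite ray. Let $M_{k,n}$ be the largest number of
surviving descendants at level $k+n$ of a vertex at level $k$, and put
\[
  \beta=1-\frac{\log m}{\log N},\qquad\text{so that}\qquad N^\beta=\frac Nm .
\]

\begin{theorem}\label{thm:GW}
Almost surely on survival,
\begin{equation}\label{eq:M}
  M_{k,n}\asymp\min\{N^n,\ k^\beta m^n\}\qquad\text{for all }k\ge1,\ n\ge0,
\end{equation}
and every dimension function $\varphi$ satisfies
\begin{equation}\label{eq:GWdim}
  \dimAf F=\min\{\log_bN,\ \log_bm+\beta\,\alpha(\varphi)\},
\end{equation}
with the convention $0\cdot\infty=0$.
\end{theorem}

The case $b=e$ contains Theorem~\ref{thm:BRT}. The exponent $\beta$ is familiar from the upper tail
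of the martingale limit \cite{BB}; see also \cite{LS} for uniform estimates of the branching measure.
Substituting in \eqref{eq:GWdim} gives Theorems 2.1 and 2.3 and Corollaries 2.2 and 2.4 of \cite{T}.

\begin{corollary}\label{cor:GW}
Almost surely on survival, the following hold for all $\eps>0$ and all dimension functions
$\varphi$. The hypotheses are only needed near $0$.
\begin{enumerate}[(i)]
\item If $\varphi\ge\psi/(\eps\log_bm)$, then $\dimAf F\le(1+\eps)\dimB F$.
\item If $\varphi\le\dfrac{\log_b(N/m)}{\eps\log_bm\,\log_bN}\,\psi$, then
$\dimAf F\ge\min\{(1+\eps)\dimB F,\ \dimA F\}$.
\item If $\varphi/\psi\to\infty$, then $\dimAf F=\dimB F$.
\item If $\varphi\le\psi/\log_bN$, then $\dimAf F=\dimA F$.
\end{enumerate}
\end{corollary}
Indeed, with $\alpha=\alpha(\varphi)$, the four hypotheses give $\alpha\le\eps\log_bm$,
$\beta\alpha\ge\eps\log_bm$, $\alpha=0$ and $\alpha\ge\log_bN$ respectively. We do not revisit the
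passage from trees to stochastically self-similar sets, which is outlined in \cite[\S2.1.1]{T}.

\subsection{One-variable random sets}
Let $(\Lambda,\mu)$ be a probability space. To each $\lambda\in\Lambda$ attach, measurably,
injective contractions $f^\lambda_1,\dots,f^\lambda_{N_\lambda}$ of $\R^d$ which map a fixed
non-empty compact set $\Delta$ into itself. Assume that $N_\lambda\ge1$ is bounded. Choose the
\emph{letters} $\omega_1,\omega_2,\dots$ independently with law $\mu$, and put
\[
  F_\omega=\bigcap_{k\ge1}\ \bigcup_{i_1,\dots,i_k}
  f^{\omega_1}_{i_1}\circ\dots\circ f^{\omega_k}_{i_k}(\Delta).
\]
Expectations of functions of $\lambda$ are taken with respect to $\mu$.

\subsubsection{One-variable random self-similar sets}
Suppose that each $f_i^\lambda$ is a similarity whose ratio $c_\lambda$ depends only on $\lambda$,
with $0<\inf c_\lambda\le\sup c_\lambda<1$. Assume the uniform open set condition: there is a
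non-empty open set $U$ such that, for each $\lambda$, the sets $f^\lambda_i(U)$ are disjoint subsets
of $U$. Almost surely, $\dimB F_\omega=s_B$ and $\dimA F_\omega=s_A$, where
\[
  s_B=\frac{\E\log N_\lambda}{\E\log(1/c_\lambda)},\qquad
  s_A=\esssup_\lambda\frac{\log N_\lambda}{\log(1/c_\lambda)},
\]
see \cite{FMT} and the references in \cite[\S2.2.1]{T}.

\begin{theorem}\label{thm:SS}
Almost surely, the following hold for every dimension function $\varphi$.
\begin{enumerate}[(i)]
\item If $\alpha(\varphi)=0$, then $\dimAf F_\omega=\dimB F_\omega$.
\item If $\alpha(\varphi)=\infty$, then $\dimAf F_\omega=\dimA F_\omega$.
\end{enumerate}
If $\mu\{\lambda:N_\lambda c_\lambda^{s_A}=1\}>0$, then there is a non-random $A\in(0,\infty)$ such
that $\alpha(\varphi)>A$ suffices in (ii).
\end{theorem}
By Lemma~\ref{lem:series} this contains \cite[Theorem 2.6]{T}. The constant $C$ there can be any
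positive number below $1/A$.

\subsubsection{One-variable random Bedford-McMullen carpets}
Now let $\Lambda$ be finite, with every letter of positive probability, and let $\Delta=[0,1]^2$. For
each $\lambda$ fix integers $2\le m_\lambda<n_\lambda$ and a non-empty digit set
$D_\lambda\subseteq\{0,\dots,m_\lambda-1\}\times\{0,\dots,n_\lambda-1\}$. The maps are
\[
  (\xi,\eta)\mapsto\Big(\frac{\xi+x}{m_\lambda},\frac{\eta+y}{n_\lambda}\Big),
  \qquad(x,y)\in D_\lambda .
\]
Let $B_\lambda$ be the number of non-empty columns of $D_\lambda$, and let $C_\lambda$ be the size of
a fullest column. By \cite{FT} and \cite{FMT}, almost surely
\[
  \dimqA F_\omega=\frac{\E\log B_\lambda}{\E\log m_\lambda}
                 +\frac{\E\log C_\lambda}{\E\log n_\lambda},\qquad
  \dimA F_\omega=\max_\lambda\frac{\log B_\lambda}{\log m_\lambda}
                +\max_\lambda\frac{\log C_\lambda}{\log n_\lambda}.
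\]

\begin{theorem}\label{thm:BM}
There is a non-random $A\in(0,\infty)$ such that, almost surely, the following hold for every
dimension function $\varphi$.
\begin{enumerate}[(i)]
\item If $\alpha(\varphi)=0$ and $\varphi\le\E\log n_\lambda/\E\log m_\lambda-1$ near $0$, then
$\dimAf F_\omega=\dimqA F_\omega$.
\item If $\alpha(\varphi)>A$, then $\dimAf F_\omega=\dimA F_\omega$.
\end{enumerate}
\end{theorem}
By Lemma~\ref{lem:series} this gives \cite[Theorem 2.7]{T}, again with any positive $C<1/A$.

\begin{remark}\label{rem:wording}
We depart from the wording of \cite{T} in three places.
\begin{enumerate}[(a)]
\item There $\varphi$ and $u_\varphi$ are both required to be monotone, and $u_\varphi$ may be
bounded. We do not need $\varphi$ to be monotone. Bounded $u_\varphi$ must be excluded, since then
$\dimAf F=0$, as observed in \cite[\S1.1]{BRT}.
\item The tree metric there has $b=2$, and the logarithms in the constants carry no base. We read
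them in base $b$. With $b=2$ and natural logarithms, \cite[Theorem 2.1]{T} still follows from
Corollary~\ref{cor:GW}(i), but \eqref{eq:GWdim} shows that the constant in \cite[Theorem 2.3]{T}
would be too large by the factor $1/\log2$.
\item In \cite[Theorem 2.7]{T} the upper bound in Theorem~\ref{thm:BM}(i) is imposed on the
comparison function $\phi$. It has to be imposed on $\varphi$: for larger constant $\varphi$ the
spectrum is in general smaller than $\dimqA F_\omega$, by \cite[Theorem 3.1]{FT}.
\end{enumerate}
\end{remark}

\section{Proofs for Galton-Watson trees}
Our only concentration estimate is Hoeffding's inequality \cite[Theorem 2]{H}. If $Y_1,\dots,Y_n$
are independent and take values in an interval of length $D>0$, then
\begin{equation}\label{eq:H}
  \Prob\Big\{\Big|\sum_{i=1}^n(Y_i-\E Y_i)\Big|>y\sqrt n\Big\}\le2e^{-2y^2/D^2}\qquad(y>0).
\end{equation}

We also use two textbook facts. First, let $f$ be the generating function of $X$ and $q$ the
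extinction probability. Conditioned on survival, the surviving vertices form a Galton-Watson tree
with generating function $(f(q+(1-q)s)-q)/(1-q)$, see \cite[Proposition 5.28]{LP}. This polynomial
has degree $N$, derivative $m$ at $1$, and no constant term. So we may assume that $X\ge1$, and then
every vertex survives. Second, for bounded $X\ge1$ the generation sizes $Z_n$ are such that $Z_n/m^n$
converges almost surely to a positive limit, see \cite[\S I.6]{AN}. Hence
\begin{equation}\label{eq:w}
  w:=\inf_{n\ge0}Z_n/m^n>0\quad\text{almost surely.}
\end{equation}

To build the tree, attach an independent copy $X_v$ of $X$ to every finite word $v$ over
$\{1,\dots,N\}$, and declare the words $vi$ with $i\le X_v$ to be the children of $v$. The tree
consists of the empty word and its descendants. For any word $v$, whether or not it is in the tree,
let $Z_n(v)$ be the number of its descendants $n$ generations later.

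\begin{lemma}\label{lem:root}
Almost surely there is $K<\infty$ such that, for all words $v$ and all $n\ge1$,
\[
  \sqrt{Z_n(v)}\le\sqrt{mZ_{n-1}(v)}+K\sqrt{|v|+n}.
\]
\end{lemma}
\begin{proof}
Put $j=|v|+n$. Given $Z_{n-1}(v)=z$, the variable $Z_n(v)$ is a sum of $z$ independent copies of $X$.
By \eqref{eq:H}, outside an event of probability at most $2e^{-2N^2j}$,
\[
  Z_n(v)\le mz+N^2\sqrt{jz}\le\big(\sqrt{mz}+N^2\sqrt j\,\big)^2 .
\]
At most $N^j$ pairs $(v,n)$ have $|v|+n=j$, and $\sum_jN^je^{-2N^2j}<\infty$. By the Borel-Cantelli
lemma, $K=N^2$ works for all but finitely many pairs. Enlarge $K$ to cover those.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GW}]
\emph{Upper bound.} Let $|v|=k\ge1$, and define $l$ by $N^l\le k<N^{l+1}$. Then $(N/m)^l\le k^\beta$.
We always have $Z_n(v)\le N^n$, and for $n\le l$ this is at most $k^\beta m^n$. For $n>l$, apply
Lemma~\ref{lem:root} to generation $l+i$, divide by $m^{i/2}$, and sum over $1\le i\le n-l$:
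\[
  \sqrt{\frac{Z_n(v)}{m^{n-l}}}\le\sqrt{Z_l(v)}+K\sum_{i\ge1}\sqrt{\frac{k+l+i}{m^i}}
  \lesssim\sqrt k .
\]
The last step uses $Z_l(v)\le N^l\le k$ and $k+l+i\le3ki$. Therefore
$Z_n(v)\lesssim N^lm^{n-l}\le k^\beta m^n$.

\smallskip
\emph{Lower bound.} By \eqref{eq:w} there is $c>0$ with $\Prob(w\ge c)\ge1/2$. Call a word $v$
\emph{$l$-rich} if $Z_l(v)=N^l$ and each of these $N^l$ descendants $v'$ satisfies $Z_n(v')\ge cm^n$
for all $n\ge0$. The first condition prescribes $N$ children for fewer than $N^l$ words, so $v$ is
$l$-rich with probability at least $(\theta_N/2)^{N^l}$. For large $k$, let $l=l(k)$ be the largest
integer with
\[
  (\theta_N/2)^{N^l}\ge m^{-k/2},\qquad\text{so that}\qquad N^l\asymp k .
\]
Given the tree up to level $k$, its vertices at level $k$ are $l$-rich independently. So the
probability that $Z_k\ge m^{3k/4}$ and none of them is $l$-rich is at most
\[
  (1-m^{-k/2})^{m^{3k/4}}\le\exp(-m^{k/4}).
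\]
This is summable, and $Z_k\ge wm^k\ge m^{3k/4}$ for large $k$. Almost surely, then, every
sufficiently large level $k$ contains an $l(k)$-rich vertex. That vertex shows that
\[
  M_{k,n}\ge N^n\quad(n\le l),\qquad
  M_{k,n}\ge cN^lm^{n-l}\gtrsim k^\beta m^n\quad(n>l).
\]
For the finitely many remaining $k$ we have $M_{k,n}\ge Z_{k+n}/N^k\gtrsim m^n$ by \eqref{eq:w}. This
proves \eqref{eq:M}.

\smallskip
\emph{The spectrum.} A ball of radius $e^{-t}$ in $F$ is the set of rays through a vertex of level
$k=\lceil t/\log b\rceil$. Hence $H(t,u)=\log M_{k,n}$, where $k+n=\lceil(t+u)/\log b\rceil$, and
\eqref{eq:M} becomes
\[
  H(t,u)=\min\{u\log_bN,\ u\log_bm+\beta\log t\}+O(1)\qquad(t\ge1,\ u\ge0).
\]
Inserting this in \eqref{eq:dim} gives \eqref{eq:GWdim}.
\end{proof}

\section{One-variable proofs}
A \emph{clock} is a measurable function $a\colon\Lambda\to(0,\infty)$ which is bounded away from $0$
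and $\infty$. In our applications $e^{-a}$ is a contraction ratio. The level at which the clock
reaches $t$, and the \emph{window} of levels between $t$ and $t+u$, are
\[
  k_a(t)=\min\Big\{k:\sum_{i=1}^ka(\omega_i)\ge t\Big\},\qquad
  I_a(t,u)=\{i:k_a(t)<i\le k_a(t+u)\}.
\]
Each $k_a(t)$ is a bounded stopping time. Since the sum overshoots $t$ by at most $\sup a$,
\begin{equation}\label{eq:window}
  \Big|\sum_{i\in I_a(t,u)}a(\omega_i)-u\Big|\le\sup a,\qquad
  \frac{u-\sup a}{\sup a}\le\#I_a(t,u)\le\frac{u+\sup a}{\inf a}.
\end{equation}
For two clocks $a_1,a_2$ we write $k_1,k_2$ and $I_1,I_2$. Directly from the definition,
\begin{equation}\label{eq:order}
  a_2\ge\kappa a_1\quad\text{implies}\quad k_2(\kappa t)\le k_1(t).
\end{equation}

\subsection{Averages over long windows}
\begin{lemma}\label{lem:average}
Let $a$ be a clock and let $h\colon\Lambda\to\R$ be bounded and measurable. Almost surely,
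\[
  \sum_{i\in I_a(t,u)}h(\omega_i)=\frac{\E h}{\E a}\,u+O\Big(\sqrt{u\log(t+u)}\Big)
  \qquad\text{for all }t,u\ge1 .
\]
If $u=u_\varphi(t)$ and $\alpha(\varphi)=0$, the error is $o(u)$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The function $g=h-(\E h/\E a)a$ has mean zero and takes values in an interval of some length $D>0$.
By \eqref{eq:H}, for integers $0\le k<l$,
\[
  \Prob\Big\{\Big|\sum_{k<i\le l}g(\omega_i)\Big|>D\sqrt{2(l-k)\log(l+1)}\Big\}\le2(l+1)^{-4}.
\]
This is summable over all pairs $(k,l)$. So, almost surely, all these sums are
$O(\sqrt{(l-k)\log(l+1)})$. Take $k=k_a(t)$ and $l=k_a(t+u)$, for which $l-k=O(u)$ and $l=O(t+u)$,
and use \eqref{eq:window}. The last claim holds because $\alpha(\varphi)=0$ means $\log t=o(u)$.
\end{proof}

\subsection{Runs in short windows}
\begin{lemma}\label{lem:runs}
Let $a_1,a_2$ be clocks with $a_2\ge\kappa a_1$ for some $\kappa>1$, and let
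$\Lambda_1,\Lambda_2\subseteq\Lambda$ have positive measure. There is a non-random $c>0$ for which
the following holds almost surely. For every dimension function $\varphi$ with
$\alpha(\varphi)>1/c$, there are arbitrarily large $t$ such that $u_\varphi(t)\le c\log(2t)$ and
\[
  \omega_i\in\Lambda_\nu\quad\text{for all }i\in I_\nu(t,u_\varphi(t)),\qquad\nu=1,2 .
\]
\end{lemma}
\begin{proof}
Put $p=\mu(\Lambda_1)\mu(\Lambda_2)$, choose $\delta>0$ with $p^\delta\ge e^{-1/4}$, and let
$c=\frac12\delta\inf a_1$. For a large integer $T$ set
\[
  L=\lfloor\delta\log T\rfloor,\qquad J=\lfloor T^{1/2}\rfloor,\qquad
  t_j=T-jT^{1/3}\quad(1\le j\le J).
\]
Then $t_J\ge\max\{T/2,T/\kappa\}$, so $k_2(T)\le k_1(t_J)$ by \eqref{eq:order}. By \eqref{eq:window},
every window $I_\nu(t_j,T^{1/3})$ has at least $L$ elements. Hence, for every $\omega$, the stopping
times
\[
  k_2(t_J)<\dots<k_2(t_1)<k_1(t_J)<\dots<k_1(t_1)
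\]
are at least $L$ apart. The block of $L$ letters following any one of them is thus complete by the
time of the next. By the strong Markov property, these $2J$ blocks are independent, each with law
$\mu^L$.

Call $j$ a \emph{success} if, for both $\nu=1,2$, all letters of the block following $k_\nu(t_j)$ lie
in $\Lambda_\nu$. These are $J$ independent events of probability $p^L\ge T^{-1/4}$. The probability
that there is no success is at most $\exp(-JT^{-1/4})$, which is summable in $T$. So, almost surely,
every large $T$ has a success.

Now suppose that $\alpha(\varphi)>1/c$. Since $u_\varphi$ is non-decreasing, there are arbitrarily
large integers $T$ with $u_\varphi(T)\le c\log T$. Let $t=t_j$, where $j$ is a success for such a
$T$. Then $T/2\le t\le T$, so $u_\varphi(t)\le c\log T\le c\log(2t)$. By \eqref{eq:window}, the window
$I_\nu(t,u_\varphi(t))$ has at most $\frac12\delta\log T+O(1)\le L$ elements, so it lies within the
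block following $k_\nu(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:SS}: self-similar sets}
For both one-variable models we compute $H$ by counting cells. Suppose that, for every $t>0$, the set
$F$ is the union of a finite indexed family of non-empty \emph{$t$-cells} of diameter $O(e^{-t})$,
and that every ball of radius $e^{-t}$ meets $O(1)$ of them. Suppose also that every $(t+u)$-cell
descends from one $t$-cell, and that every $t$-cell is the union of the $(t+u)$-cells descending from
it. Then
\begin{equation}\label{eq:cells}
  H(t,u)=\log\max_{t\text{-cells }Q}\#\{(t+u)\text{-cells descending from }Q\}+O(1).
\end{equation}
Indeed, at each of the two scales a ball meets $O(1)$ cells and, by doubling, a cell is covered by
$O(1)$ balls centred in $F$.

\begin{proof}[Proof of Theorem~\ref{thm:SS}]
Let $a(\lambda)=\log(1/c_\lambda)$ and $k=k_a(t)$. The $t$-cells are the sets
$f(F_{(\omega_{k+1},\omega_{k+2},\dots)})$, where $f$ runs over the compositions
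$f^{\omega_1}_{i_1}\circ\dots\circ f^{\omega_k}_{i_k}$. Fix a ball $V\subseteq U$. The balls $f(V)$ are
disjoint and have radius $\asymp e^{-t}$, while $f(V\cup\Delta)$ has diameter $O(e^{-t})$. Comparing
volumes, a ball of radius $e^{-t}$ meets $O(1)$ cells. So \eqref{eq:cells} gives
\[
  H(t,u)=\sum_{i\in I_a(t,u)}\log N_{\omega_i}+O(1).
\]
Part (i) now follows from Lemma~\ref{lem:average} and \eqref{eq:dim}.

For (ii), let $\eps>0$ and apply Lemma~\ref{lem:runs} with
\[
  a_1=a,\qquad\Lambda_1=\{\lambda:\log N_\lambda\ge(s_A-\eps)a(\lambda)\}.
\]
The second clock plays no role, so take $a_2=2a$ and $\Lambda_2=\Lambda$. Let $c(\eps)$ be the
resulting constant. If $\alpha(\varphi)>1/c(\eps)$, then by \eqref{eq:window} there are arbitrarily
large $t$ with
\[
  H(t,u_\varphi(t))\ge(s_A-\eps)\,u_\varphi(t)-O(1),
\]
and so $\dimAf F_\omega\ge s_A-\eps$. If $\alpha(\varphi)=\infty$, we let $\eps\to0$ along a fixed
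sequence. Under the additional hypothesis of the theorem, $\Lambda_1$ has positive measure already
for $\eps=0$, and we take $A=1/c(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BM}: Bedford-McMullen carpets}
\begin{proof}
Use the clocks $a_1(\lambda)=\log m_\lambda$ and $a_2(\lambda)=\log n_\lambda$. Since $\Lambda$ is
finite, $a_2\ge\kappa a_1$ for some $\kappa>1$. In particular $k_2\le k_1$. The points of $F_\omega$
are coded by the digit sequences $(x_i,y_i)\in D_{\omega_i}$, $i\ge1$. A $t$-cell, or approximate
square, is a non-empty set obtained by prescribing $x_i$ for $i\le k_1(t)$ and $y_i$ for
$i\le k_2(t)$. Different prescriptions give cells lying in different rectangles of one grid, with both
side lengths $\asymp e^{-t}$. So \eqref{eq:cells} applies.

Write $I_\nu=I_\nu(t,u)$. To pass from a $t$-cell to a descendant we choose $x_i$ for $i\in I_1$ and
$y_i$ for $i\in I_2$. Choices at different levels do not constrain one another, and there are three
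cases.
\begin{itemize}
\item If $i\in I_1\setminus I_2$, then $y_i$ stays free and there are $B_{\omega_i}$ choices.
\item If $i\in I_2\setminus I_1$, then $x_i$ is already prescribed and there are at most
$C_{\omega_i}$ choices. Equality holds for a $t$-cell all of whose prescribed columns are fullest.
\item If $i\in I_1\cap I_2$, there are $N_{\omega_i}$ choices.
\end{itemize}
Therefore
\begin{equation}\label{eq:carpet}
  H(t,u)=\sum_{i\in I_1}\log B_{\omega_i}+\sum_{i\in I_2}\log C_{\omega_i}
  +O\big(1+\#(I_1\cap I_2)\big).
\end{equation}
The overlap is $\#(I_1\cap I_2)=\max\{0,k_2(t+u)-k_1(t)\}$. By \eqref{eq:order} it vanishes when
$u\le(\kappa-1)t$.

For (i), let $u=u_\varphi(t)$. The upper bound on $\varphi$ says that $(t+u)/\E a_2\le t/\E a_1$ for
large $t$. By the strong law of large numbers, $k_\nu(t)=t/\E a_\nu+o(t)$ almost surely, so the overlap
is $o(t)$. As it vanishes unless $u>(\kappa-1)t$, it is also $o(u)$. Applying
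Lemma~\ref{lem:average} to both sums in \eqref{eq:carpet} gives
\[
  \frac{H(t,u_\varphi(t))}{u_\varphi(t)}\longrightarrow
  \frac{\E\log B_\lambda}{\E\log m_\lambda}+\frac{\E\log C_\lambda}{\E\log n_\lambda}
  =\dimqA F_\omega .
\]

For (ii), let $\Lambda_1$ consist of the letters which maximise $\log B_\lambda/\log m_\lambda$, and
let $\Lambda_2$ consist of those which maximise $\log C_\lambda/\log n_\lambda$. Call the two maxima
$s_1$ and $s_2$. Let $A=1/c$, with $c$ from Lemma~\ref{lem:runs}, and suppose that
$\alpha(\varphi)>A$. At the large $t$ supplied by that lemma we have
$u_\varphi(t)\le c\log(2t)\le(\kappa-1)t$, so the overlap vanishes. Then \eqref{eq:carpet} and
\eqref{eq:window} give
\[
  H(t,u_\varphi(t))=s_1\sum_{i\in I_1}a_1(\omega_i)+s_2\sum_{i\in I_2}a_2(\omega_i)+O(1)
  =(s_1+s_2)\,u_\varphi(t)+O(1).
\]
Hence $\dimAf F_\omega\ge s_1+s_2=\dimA F_\omega$. The reverse inequality always holds.
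\end{proof}

\begin{thebibliography}{99}
\bibitem{Ath} K.~B. Athreya, \emph{Large deviation rates for branching processes. I. Single type
case}, Ann. Appl. Probab. \textbf{4} (1994).
\bibitem{AN} K.~B. Athreya and P.~E. Ney, \emph{Branching Processes}, Springer, 1972.
\bibitem{BRT} A.~Banaji, A.~Rutar and S.~Troscheit, \emph{Interpolating with generalized Assouad
dimensions}, arXiv:2308.12975.
\bibitem{BB} J.~D. Biggins and N.~H. Bingham, \emph{Large deviations in the supercritical branching
process}, Adv. in Appl. Probab. \textbf{25} (1993).
\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On a new law of large numbers}, J. Analyse Math.
\textbf{23} (1970).
\bibitem{FMT} J.~M. Fraser, J.~J. Miao and S.~Troscheit, \emph{The Assouad dimension of randomly
generated fractals}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1410.6949.
\bibitem{FT} J.~M. Fraser and S.~Troscheit, \emph{The Assouad spectrum of random self-affine
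carpets}, arXiv:1805.04643.
\bibitem{FY} J.~M. Fraser and H.~Yu, \emph{New dimension spectra: finer information on scaling and
homogeneity}, Adv. Math. \textbf{329} (2018).
\bibitem{GHM} I.~Garc\'ia, K.~E. Hare and F.~Mendivil, \emph{Intermediate Assouad-like dimensions},
J. Fractal Geom. \textbf{8} (2021).
\bibitem{GHM2} I.~Garc\'ia, K.~E. Hare and F.~Mendivil, \emph{Almost sure Assouad-like dimensions of
complementary sets}, Math. Z. \textbf{298} (2021).
\bibitem{HM} K.~E. Hare and F.~Mendivil, \emph{Assouad-like dimensions of random Moran measures},
arXiv:2105.13927.
\bibitem{HM2} K.~E. Hare and F.~Mendivil, \emph{Attainable Assouad-like dimensions of randomly
generated Moran sets and measures}, arXiv:2503.20575.
\bibitem{H} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963).
\bibitem{LS} Q.~Liu and N.-R. Shieh, \emph{A uniform limit law for the branching measure on a
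Galton-Watson tree}, Asian J. Math. \textbf{3} (1999).
\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University
Press, 2016.
\bibitem{SS} P.~Shmerkin and V.~Suomala, \emph{Spatially independent martingales, intersections, and
applications}, Mem. Amer. Math. Soc. \textbf{251} (2018).
\bibitem{T} S.~Troscheit, \emph{Assouad spectrum thresholds for some random constructions},
arXiv:1906.02555.
\end{thebibliography}
\end{document}
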